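\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the convergence of mixed type Hermite-Pad\'e approximants of Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
L\'opez Lagomasino, Medina Peralta, and Szmigielski proved a Markov-Stieltjes type theorem for the mixed type Hermite-Pad\'e approximants connected with the Degasperis-Procesi equation. We give a short elementary proof of their theorem, under the same hypotheses, by showing that the residues of each approximant have constant sign. It also follows that the zeros of every numerator interlace those of the common denominator.
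\end{abstract}

\section{Introduction}

The subject of this note is the convergence of a Hermite-Pad\'e approximation scheme of mixed type. Results of this kind are modelled on the theorems of A.A. Markov \cite{Mar} and T.J. Stieltjes \cite{Sti} on the diagonal Pad\'e approximants of a Cauchy transform. Those theorems have a short proof. The residues of an approximant are Christoffel numbers, so they have one sign; hence the approximants form a normal family, and the interpolation conditions identify the limit. We show that the mixed type scheme can be treated in the same way.

\subsection{The approximation problem and earlier work.}

To construct the peakon solutions of the Degasperis-Procesi equation, H. Lundmark and J. Szmigielski \cite{LuS} solved the inverse problem for the discrete cubic string by approximating two Weyl functions simultaneously. The same approximation problem underlies the Cauchy biorthogonal polynomials of \cite{BGS}. In \cite{LMS}, G. L\'opez Lagomasino, S. Medina Peralta, and J. Szmigielski extended it to Nikishin systems of any number of measures and proved that the approximants converge. Their main result \cite[Theorem 1.6]{LMS} is Theorem \ref{conv} below.

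\medskip

The proof in \cite{LMS} eliminates the unknown polynomials one at a time. Each step divides by a Cauchy transform, uses the formulas of \cite{FL} for reciprocals and ratios of such transforms, and lowers the count of interpolation conditions. The outcome is an incomplete multipoint Pad\'e approximant. It converges in Hausdorff content by a result of \cite{BL}, and a lemma of A.A. Gonchar \cite{Gon} then gives uniform convergence.

\medskip

Later, V.G. Lysov \cite{Lys} extended the scheme to arbitrary multi-indices and obtained convergence by potential theory, for bounded disjoint intervals and measures with almost everywhere non-vanishing density. Unbounded and touching intervals are treated for a large class of multi-indices in \cite{GLM2}, and rational perturbations in \cite{GLM1}. Both papers follow the elimination method of \cite{LMS}. Here we consider only the original scheme.

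\subsection{Nikishin systems.}

These systems go back to E.M. Nikishin \cite{Nik}; we work in the generality of \cite{FL,LMS}. For an interval $\Delta\subset\mathbb{R}$, with interior $\mathring{\Delta}$, let $\mathcal{M}(\Delta)$ consist of the measures of constant sign on $\Delta$ that have infinite support and finite moments of all orders. The Cauchy transform of a finite measure $s$ is
\[
\widehat{s}(z)=\int\frac{ds(x)}{z-x}.
\]

Fix $m\geq2$ and measures $\sigma_j\in\mathcal{M}(\Delta_j)$, $j=1,\ldots,m$, where $\Delta_j$ is the convex hull of the support of $\sigma_j$. Two consecutive intervals are either disjoint or share a single point, at which neither of the two measures has mass. Thus each $\Delta_j$ is a segment or a closed half-line, and $\mathring{\Delta}_j$ does not meet $\Delta_{j\pm1}$. Put $s_{j,j}=\sigma_j$ and
\[
ds_{j,k}=\widehat{s}_{j+1,k}\,d\sigma_j,\qquad ds_{k,j}=\widehat{s}_{k-1,j}\,d\sigma_k,\qquad 1\leq j<k\leq m.
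\]
It is assumed that $s_{j,k}\in\mathcal{M}(\Delta_j)$ for $j<k$. As we shall see, this gives $s_{k,j}\in\mathcal{M}(\Delta_k)$ as well.

\begin{definition}
The \textit{Nikishin system} $\mathcal{N}(\sigma_1,\ldots,\sigma_m)$ is the vector $(s_{1,1},\ldots,s_{1,m})$. The \textit{reversed} system is $(s_{m,m},\ldots,s_{m,1})$.
\end{definition}

\subsection{Statement of main results.}

The symbol $\mathcal{O}$ refers to expansions at $\infty$. These are only asymptotic when a support is unbounded, and we let $z\to\infty$ along the imaginary axis. The following two problems were posed in \cite{LMS}.

\begin{definition}
Let $n\geq1$. Consider polynomials $a_{n,0},\ldots,a_{n,m}$, not all zero, with $\deg a_{n,m}\leq n$ and $\deg a_{n,j}\leq n-1$ for $j<m$, and the forms
\[
\mathcal{A}_{n,j}=(-1)^ja_{n,j}+\sum_{k=j+1}^m(-1)^ka_{n,k}\widehat{s}_{j+1,k},\qquad j=0,\ldots,m-1.
\]
We speak of \textit{multi-level (ML) Hermite-Pad\'e polynomials} if
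\begin{align}
\mathcal{A}_{n,0}(z)&=\mathcal{O}(1/z^{n+1}),\label{top}\\
\mathcal{A}_{n,j}(z)&=\mathcal{O}(1/z),\qquad j=1,\ldots,m-1,\label{ML}
\end{align}
and of \textit{direct/reversed (DR) Hermite-Pad\'e polynomials} if \eqref{top} holds together with
\begin{equation}\label{DR}
(a_{n,j}-a_{n,m}\widehat{s}_{m,j+1})(z)=\mathcal{O}(1/z),\qquad j=1,\ldots,m-1.
\end{equation}
\end{definition}

The first result needs no further assumption on the measures.

\begin{theorem}\label{pos}
For each $n\geq1$ the ML and DR problems have the same solution, which exists and is unique up to a constant factor. The polynomial $a_{n,m}$ has $n$ simple zeros $x_{n,1}<\cdots<x_{n,n}$ in $\mathring{\Delta}_m$. Moreover, for each $j=0,\ldots,m-1$:
\begin{enumerate}
\item[(a)] $a_{n,j}/a_{n,m}=\widehat{\mu}_{n,j}$, where $\mu_{n,j}$ is a measure on $\{x_{n,1},\ldots,x_{n,n}\}$ whose $n$ masses are non-zero and have the sign of $s_{m,j+1}$, and
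\begin{equation}\label{quad}
\int x^\nu\,d\mu_{n,j}(x)=\int x^\nu\,ds_{m,j+1}(x),\qquad\nu=0,\ldots,n-1;
\end{equation}
\item[(b)] $a_{n,j}/a_{n,m}-\widehat{s}_{m,j+1}$ has at least $n-1$ distinct zeros in $\mathring{\Delta}_{m-1}$.
\end{enumerate}
\end{theorem}

The assertions preceding (a) are known \cite[Theorem 1.4]{LMS}, and we reprove them along the way. The essential point is the sign in (a). It follows from \cite{LMS} when $j=m-1$ or $m=2$; we have not found the general case in the literature.

\medskip

A measure with moments $c_\nu$ satisfies \textit{Carleman's condition} if the series $\sum_\nu|c_\nu|^{-1/(2\nu)}$ diverges. As usual, finitely many terms may be disregarded.

\begin{theorem}[{\cite[Theorem 1.6]{LMS}}]\label{conv}
Assume that $\sigma_m$ satisfies Carleman's condition, or that $\Delta_{m-1}$ is bounded and disjoint from $\Delta_m$. Then, for $j=0,\ldots,m-1$, the ML (or DR) polynomials satisfy
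\begin{equation}\label{lim1}
\lim_{n\to\infty}\frac{a_{n,j}}{a_{n,m}}=\widehat{s}_{m,j+1}
\end{equation}
uniformly on compact subsets of $\mathbb{C}\setminus\Delta_m$, and
\begin{equation}\label{lim2}
\lim_{n\to\infty}\left((-1)^j\frac{a_{n,j}}{a_{n,m}}+\sum_{k=j+1}^{m-1}(-1)^k\frac{a_{n,k}}{a_{n,m}}\,\widehat{s}_{j+1,k}+(-1)^m\widehat{s}_{j+1,m}\right)=0
\end{equation}
uniformly on compact subsets of $\mathbb{C}\setminus(\Delta_{j+1}\cup\Delta_m)$.
\end{theorem}

Our proof uses no reciprocals of Cauchy transforms, no convergence theorem for multipoint Pad\'e approximants, and no Hausdorff content. Apart from textbook real and complex analysis, the only result quoted is Carleman's criterion \cite{Car} (see also \cite[Theorem 1.11]{ST}): \textit{a positive measure on $[0,\infty)$ that satisfies Carleman's condition is the only positive measure on $[0,\infty)$ with its moments.}

\medskip

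Several ingredients are borrowed. Lemma \ref{zeros} is the standard count of zeros for Nikishin systems, found in \cite[Lemma 2.3 and Corollary 2.4]{LMS}. Lemma \ref{sign} is the classical argument for the positivity of Christoffel numbers \cite[Section 3.4]{Sze}, in the form used by L. Fej\'er \cite{Fej} for quasi-orthogonal polynomials. For type II approximants of Nikishin systems, the link between convergence and the signs of quadrature coefficients was studied in \cite{FIL}. Finally, the functions $G_k$ of Subsection \ref{sec:pos} are, up to sign, the combinations of forms in \cite[Lemma 2.1]{LMS}. What we add is the observation that each of them alternates in sign at the zeros of one of the forms $\mathcal{A}_{n,k}$. This carries $n-1$ zeros from one interval to the next without loss.

\section{Proof of the main results.}

\subsection{Some auxiliary results.}

For $1\leq j\leq k\leq m$ consider the measure on $\Delta_j\times\cdots\times\Delta_k$ given by
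\[
d\rho_{j,k}=\frac{d\sigma_j(x_j)\cdots d\sigma_k(x_k)}{(x_j-x_{j+1})\cdots(x_{k-1}-x_k)},\qquad\rho_{j,j}=\sigma_j.
\]
Each factor in the denominator has a fixed sign almost everywhere, so $\rho_{j,k}$ has constant sign. By Tonelli's theorem, its projections on the first and last coordinates are $s_{j,k}$ and $(-1)^{k-j}s_{k,j}$. In particular $s_{k,j}$ is finite. All its moments are finite too, because its density with respect to $\sigma_k$ is bounded outside a bounded set.

\medskip

Given a polynomial $Q$, put $F_m=Q$ and, for $j=0,\ldots,m-1$,
\begin{gather*}
F_j(z)=\int\frac{Q(x_m)}{z-x_{j+1}}\,d\rho_{j+1,m},\qquad
R_j(z)=\int\frac{Q(x)}{z-x}\,ds_{m,j+1}(x),\\
P_j(z)=Q(z)\widehat{s}_{m,j+1}(z)-R_j(z)=\int\frac{Q(z)-Q(x)}{z-x}\,ds_{m,j+1}(x).
\end{gather*}
Then $F_j$ is holomorphic off $\Delta_{j+1}$, $R_j$ is holomorphic off $\Delta_m$, and both are $\mathcal{O}(1/z)$. The function $P_j$ is a polynomial of degree less than $\deg Q$. Since $Q(x_m)$ is integrable with respect to every $\rho_{j,m}$, Fubini's theorem gives
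\begin{equation}\label{rec}
F_k\in L_1(s_{k,j}),\qquad F_{k-1}(z)=\int\frac{F_k(x)}{z-x}\,d\sigma_k(x),\qquad1\leq j\leq k\leq m.
\end{equation}

\begin{lemma}\label{forms}
For every $Q$ and $j=0,\ldots,m-1$ we have, off $\Delta_{j+1}\cup\Delta_m$,
\begin{equation}\label{FR}
(-1)^{m-1}F_j=(-1)^jR_j+\sum_{k=j+1}^{m-1}(-1)^k\widehat{s}_{j+1,k}R_k.
\end{equation}
The solutions of the ML problem, and those of the DR problem, are exactly the vectors $(P_0,\ldots,P_{m-1},Q)$ with $Q\not\equiv0$, $\deg Q\leq n$, and
\begin{equation}\label{orth}
\int x^\nu F_1(x)\,d\sigma_1(x)=0,\qquad\nu=0,\ldots,n-1.
\end{equation}
For these vectors, $\mathcal{A}_{n,j}=(-1)^mF_j$.
\end{lemma}

\begin{proof}
Integrate the identity
\[
\frac1{z-x_{j+1}}=\frac1{z-x_m}+\sum_{k=j+1}^{m-1}\frac{x_k-x_{k+1}}{(z-x_{j+1})(z-x_m)}
\]
against $Q(x_m)\,d\rho_{j+1,m}$. The left side gives $F_j$, and the first term on the right gives $(-1)^{m-j-1}R_j$. As $(x_k-x_{k+1})\,d\rho_{j+1,m}=d\rho_{j+1,k}\,d\rho_{k+1,m}$, the $k$-th summand gives $(-1)^{m-k-1}\widehat{s}_{j+1,k}R_k$. This is \eqref{FR}.

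When $Q\equiv1$, we have $F_j=\widehat{s}_{j+1,m}$ and $R_k=\widehat{s}_{m,k+1}$, and \eqref{FR} is the relation of \cite[Lemma 2.9]{FL}. Multiplying this special case by $Q$ and subtracting \eqref{FR}, we find
\begin{equation}\label{FP}
(-1)^mF_j=(-1)^jP_j+\sum_{k=j+1}^{m-1}(-1)^kP_k\widehat{s}_{j+1,k}+(-1)^mQ\,\widehat{s}_{j+1,m}.
\end{equation}
By continuity this holds everywhere off $\Delta_{j+1}$. Taking $j=1$, we see that $F_1\,d\sigma_1$ is a combination of $s_{1,1},\ldots,s_{1,m}$ with polynomial coefficients, so it has finite moments.

Now take $Q=a_{n,m}$ and $e_k=a_{n,k}-P_k$. Then $a_{n,j}-a_{n,m}\widehat{s}_{m,j+1}=e_j-R_j$, and by \eqref{FP}
\[
\mathcal{A}_{n,j}=(-1)^mF_j+(-1)^je_j+\sum_{k=j+1}^{m-1}(-1)^ke_k\widehat{s}_{j+1,k}.
\]
A polynomial that is $\mathcal{O}(1/z)$ is zero. Hence \eqref{DR} is equivalent to $e_1=\cdots=e_{m-1}=0$, and so is \eqref{ML}, by descending induction on $j$. Given this, \eqref{top} says that $e_0=0$ and $F_0=\mathcal{O}(1/z^{n+1})$. Expanding the integral \eqref{rec} for $F_0$ at $\infty$ turns the last condition into \eqref{orth}. Finally, $Q\equiv0$ gives the zero vector.
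\end{proof}

Zeros of a Cauchy transform yield orthogonality relations. Indeed, let $\mu$ be a finite signed measure on a closed interval $\Delta$, and let $v$ be a polynomial with simple zeros, all in $\mathbb{R}\setminus\Delta$. If $\widehat{\mu}$ vanishes at the zeros of $v$, then partial fractions give
\begin{equation}\label{pf}
\int\frac{p(x)}{v(x)}\,d\mu(x)=0\qquad\text{for every polynomial $p$ with }\deg p<\deg v.
\end{equation}

In the next two lemmas, $Q\not\equiv0$ is a real polynomial of degree at most $n$ that satisfies \eqref{orth}.

\begin{lemma}\label{zeros}
For $k=1,\ldots,m$, the function $F_k$ has exactly $n$ distinct zeros in $\mathring{\Delta}_k$ and changes sign at each of them.
\end{lemma}

\begin{proof}
Let $Z_k$ be the number of distinct zeros of $F_k$ in $\mathring{\Delta}_k$, and $S_k$ the number of those at which it changes sign. Clearly $Z_m\leq n$.

Suppose $Z_k<\infty$, and let $w_k$ be the monic polynomial of degree $S_k$ that vanishes at the sign changes. The function $F_k$ is real and continuous on $\Delta_k$, except possibly at an endpoint without mass. Therefore $w_kF_k\,d\sigma_k$ has constant sign and infinite support.

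If $k\geq2$ and $F_{k-1}$ had $S_k+1$ zeros in $\mathring{\Delta}_{k-1}$, then \eqref{rec} and \eqref{pf} would give $\int w_kF_k\,d\sigma_k/v=0$ for a real polynomial $v$ with no zeros on $\Delta_k$. This is impossible, so $Z_{k-1}\leq S_k<\infty$. For $k=1$, \eqref{orth} gives $n\leq S_1$ in the same way. Altogether,
\[
n\leq S_1\leq Z_1\leq S_2\leq Z_2\leq\cdots\leq S_m\leq Z_m\leq n.\qedhere
\]
\end{proof}

We keep the notation $w_k$ for the monic polynomial with these $n$ zeros.

\begin{lemma}\label{sign}
Let $0\leq j<k\leq m$. Suppose that there is a real polynomial $v$ of degree at most $n-1$, with no zeros on $\Delta_k$, such that
\begin{equation}\label{quasi}
\int\frac{p(x)}{v(x)}\,F_k(x)\,ds_{k,j+1}(x)=0\qquad\text{whenever }\deg p\leq n-2.
\end{equation}
Then, for each zero $t$ of $w_k$, the number
\[
\frac1{w_k'(t)}\int\frac{F_k(x)}{x-t}\,ds_{k,j+1}(x)
\]
is non-zero and has the sign of the measure $w_kF_k\,ds_{k,j+1}$.
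\end{lemma}

\begin{proof}
The integral exists because $F_k\in L_1(s_{k,j+1})$ and $F_k(x)/(x-t)$ is analytic at $t$. The polynomial $\ell(x)=w_k(x)/((x-t)w_k'(t))$ has degree $n-1$, and $\ell(t)=1$. So we may take
\[
p(x)=\frac{v(x)-v(t)\ell(x)}{x-t}
\]
in \eqref{quasi} (for $n=1$ this is $p\equiv0$). The result is
\[
\int\frac{F_k(x)}{x-t}\,ds_{k,j+1}(x)=\frac1{w_k'(t)}\int\frac{v(t)}{v(x)}\,\frac{w_k(x)F_k(x)}{(x-t)^2}\,ds_{k,j+1}(x).
\]
Since $v(t)/v(x)>0$ on $\Delta_k$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{pos}.}\label{sec:pos}

\begin{proof}
By Lemma \ref{forms}, both problems reduce to \eqref{orth}, which is a system of $n$ real homogeneous linear equations for the $n+1$ coefficients of $Q$. By Lemma \ref{zeros}, every non-zero real solution has degree exactly $n$, with $n$ simple zeros in $\mathring{\Delta}_m$. So the solutions form a one-dimensional space. We normalize $a_{n,m}=Q=w_m$.

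\medskip

Fix $j\in\{0,\ldots,m-1\}$ and set
\[
G_k(z)=\int\frac{F_k(x)}{z-x}\,ds_{k,j+1}(x),\qquad k=j+1,\ldots,m,
\]
so that $G_{j+1}=F_j$ and $G_m=R_j$. If $k\geq2$ and $G_k$ has $n-1$ distinct zeros in $\mathring{\Delta}_{k-1}$, then \eqref{pf} shows that \eqref{quasi} holds, with $v$ the monic polynomial having those zeros. We prove by induction that the hypothesis of Lemma \ref{sign} holds for $k=j+1,\ldots,m$.

Let $k=j+1$. If $j=0$, take $v\equiv1$ and use \eqref{orth}. If $j\geq1$, then $G_{j+1}=F_j$ has $n$ zeros in $\mathring{\Delta}_j$ by Lemma \ref{zeros}, and any $n-1$ of them will do.

Assume the hypothesis for some $k<m$, and let $t$ be a zero of $w_k$. Since $F_k(t)=0$, \eqref{rec} gives
\[
\frac{F_k(x)}{x-t}=\frac{F_k(x)-F_k(t)}{x-t}=\int\frac{F_{k+1}(y)}{(t-y)(y-x)}\,d\sigma_{k+1}(y).
\]
We integrate with respect to $ds_{k,j+1}(x)$. Fubini's theorem applies, because $t\notin\Delta_{k+1}$ and $F_{k+1}\in L_1(s_{k+1,j+1})$. It yields
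\[
\int\frac{F_k(x)}{x-t}\,ds_{k,j+1}(x)=\int\frac{F_{k+1}(y)}{t-y}\,\widehat{s}_{k,j+1}(y)\,d\sigma_{k+1}(y)=G_{k+1}(t).
\]
By Lemma \ref{sign}, the values of $G_{k+1}/w_k'$ at the $n$ zeros of $w_k$ are non-zero and have one sign. But $w_k'$ alternates in sign at these points, and $G_{k+1}$ is real and continuous on $\mathring{\Delta}_k$. Hence $G_{k+1}$ has at least $n-1$ zeros in $\mathring{\Delta}_k$, which completes the induction.

\medskip

In particular $R_j=G_m$ has at least $n-1$ zeros in $\mathring{\Delta}_{m-1}$. Since $a_{n,j}/a_{n,m}-\widehat{s}_{m,j+1}=-R_j/Q$, this proves (b).

As $\deg P_j<n$, we have $P_j/Q=\widehat{\mu}_{n,j}$, where $\mu_{n,j}$ gives the point $x_{n,i}$ the mass
\[
\frac{P_j(x_{n,i})}{Q'(x_{n,i})}=\frac1{Q'(x_{n,i})}\int\frac{Q(x)}{x-x_{n,i}}\,ds_{m,j+1}(x).
\]
By Lemma \ref{sign} with $k=m$, this number is non-zero and has the sign of $Q^2\,ds_{m,j+1}$. It is also the integral of the $i$-th fundamental Lagrange polynomial for the nodes $x_{n,1},\ldots,x_{n,n}$, so Lagrange's interpolation formula gives \eqref{quad}. This proves (a).
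\end{proof}

\subsection{Proof of Theorem \ref{conv}.}

\begin{proof}
Fix $j$ and write $s=s_{m,j+1}$, $\mu_n=\mu_{n,j}$. By Theorem \ref{pos}(a), $\mu_n$ and $s$ have the same constant sign and the same total mass. Therefore
\[
\left|\frac{a_{n,j}(z)}{a_{n,m}(z)}\right|=|\widehat{\mu}_n(z)|\leq\frac{|s(\Delta_m)|}{\operatorname{dist}(z,\Delta_m)},
\]
and $(\widehat{\mu}_n)$ is a normal family in the domain $\mathbb{C}\setminus\Delta_m$. To prove \eqref{lim1}, it suffices to show that the locally uniform limit $f$ of any convergent subsequence equals $\widehat{s}$.

\medskip

Suppose first that $\Delta_{m-1}$ is bounded and disjoint from $\Delta_m$. Then it is a compact subset of the domain, and by Theorem \ref{pos}(b) the number of zeros of $\widehat{\mu}_n-\widehat{s}$ on it tends to infinity. Hurwitz's theorem forces $f-\widehat{s}\equiv0$.

\medskip

Suppose now that $\sigma_m$ satisfies Carleman's condition. By \eqref{quad}, each moment of $\mu_n$ is eventually equal to the corresponding moment of $s$. Since the $\mu_n$ have constant sign, they form a tight sequence and each power $x^\nu$ is uniformly integrable. So a further subsequence converges weakly to a measure $\mu$ on $\Delta_m$ with the sign and the moments of $s$, and $f=\widehat{\mu}$.

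It remains to see that $\mu=s$. If $\Delta_m$ is bounded, this follows from Weierstrass' theorem. Otherwise we may assume, by symmetry, that $\Delta_m=[a,\infty)$. Put $b=|a|+1$ and let $c_\nu$ be the moments of $\sigma_m$. The density $ds/d\sigma_m$, which is $1$ or $\widehat{s}_{m-1,j+1}$, is bounded on $[b,\infty)$. Also $b^\nu=o(|c_\nu|)$, because the support of $\sigma_m$ is unbounded. Splitting the integral at $b$, we obtain for large $\nu$
\[
\int(x-a)^\nu\,d|s|(x)\leq C\,2^\nu(b^\nu+|c_\nu|)\leq C\,2^{\nu+1}|c_\nu|,
\]
with $C$ independent of $\nu$. Thus the translate of $|s|$ to $[0,\infty)$ satisfies Carleman's condition, and Carleman's criterion gives $\mu=s$. This proves \eqref{lim1}.

\medskip

Finally, by Lemma \ref{forms} the expression in \eqref{lim2} equals
\[
\frac{\mathcal{A}_{n,j}}{a_{n,m}}=(-1)^j\left(\frac{a_{n,j}}{a_{n,m}}-\widehat{s}_{m,j+1}\right)+\sum_{k=j+1}^{m-1}(-1)^k\widehat{s}_{j+1,k}\left(\frac{a_{n,k}}{a_{n,m}}-\widehat{s}_{m,k+1}\right).
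\]
The functions $\widehat{s}_{j+1,k}$ are bounded on compact subsets of $\mathbb{C}\setminus\Delta_{j+1}$, so \eqref{lim2} follows from \eqref{lim1}.
\end{proof}

The argument of \cite{LMS} leaves open whether some zeros of $a_{n,0},\ldots,a_{n,m-2}$ lie outside $\Delta_m$. It is shown there only that, under the hypotheses of Theorem \ref{conv}, such zeros cannot accumulate away from $\Delta_m$ \cite[Corollary 2.5]{LMS}. In fact there are none.

\begin{corollary}
For every Nikishin system, every $n\geq1$, and $j=0,\ldots,m-1$, the polynomial $a_{n,j}$ has degree $n-1$. Its zeros are simple, lie in $\mathring{\Delta}_m$, and strictly interlace those of $a_{n,m}$.
\end{corollary}

\begin{proof}
Take $a_{n,m}$ monic. By Theorem \ref{pos}(a), the numbers $a_{n,j}(x_{n,i})/a_{n,m}'(x_{n,i})$ are non-zero and have one sign. So $a_{n,j}\not\equiv0$, and it vanishes in each of the $n-1$ intervals $(x_{n,i},x_{n,i+1})$. Since $\deg a_{n,j}\leq n-1$, these are all its zeros.
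\end{proof}

\end{document}
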